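\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Q}[Prop]{Question}
\newtheorem{Fact}[Prop]{Fact}

\theoremstyle{definition}
\newtheorem{Ex}[Prop]{Example}

\newcommand{\Mb}{\overline{M}}

\begin{document}

\title{The Codimension of a Plane Cusp Is Not Semicontinuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orevkov's $\Mb$-number counts the conditions that a parametrized plane curve must satisfy in order to have a cusp of a given type.
It has been expected that this number cannot increase under a $\delta$-constant deformation.
We show that it can increase by an arbitrarily large amount, even when a cusp with one Puiseux pair deforms to a single such cusp together with nodes.
For example, the cusp $(8,27)$ deforms to $(3,44)$, and the cusp $(9,47)$ deforms to $A_{98}$.
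The proof combines a cyclic symmetry with an explicit approximation of Pad\'e type.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cusp} is a singular point of a complex plane curve with only one branch.
We say that it has \emph{type} $(p,q)$, for coprime integers $p,q\geqslant2$, if two suitable local coordinates of the plane vanish to orders $p$ and $q$ along the branch.
In that case its semigroup is $\langle p,q\rangle$, its link is the torus knot $T_{p,q}$, and its $\delta$-invariant is $(p-1)(q-1)/2$.

Orevkov~\cite{Orevkov} attached to each cusp a \emph{rough} number $\Mb$ and a \emph{fine} number $M$.
The first is the codimension of the locus of parametrized curves having a cusp of the given topological type, and the second is a rational correction of it.
We only need their values on a cusp of type $(p,q)$ with $p<q$ (see~\cite{Orevkov,Borodzik}):
\begin{equation}\label{Mformula}
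\Mb(p,q)=p+q-\Big\lfloor\frac qp\Big\rfloor-3,\qquad M(p,q)=p+q-\frac pq-\frac qp-1.
\end{equation}
For instance, the singularity $A_{2k}$ has type $(2,2k+1)$ and $\Mb=k$.

A deformation of the parametrization of a cusp is called a \emph{$\delta$-constant deformation}.
Since $\Mb$ is a codimension, one expects a positive answer to the following question, considered by Borodzik~\cite{Borodzik} and by Borodzik and Livingston~\cite{BL}.

\begin{Q}\label{semicontinuity}
Suppose that a cusp $z_0$ has a $\delta$-constant deformation whose nearby fibers have cusps $z_1,\dots,z_r$.
Must $\Mb(z_1)+\cdots+\Mb(z_r)\leqslant\Mb(z_0)$?
\end{Q}

Knot theory gives results in this direction.
Using Tristram--Levine signatures, Borodzik~\cite{Borodzik} bounded $\sum M(z_i)-M(z_0)$ by a linear function of the number of nodes, when the other singular points are nodes.
Borodzik and Livingston~\cite{BL} used Heegaard Floer homology to prove a semicontinuity property of the semigroups.
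We prove that the answer to Question~\ref{semicontinuity} is no.

\begin{Thm}\label{main}
Let $p$ be a composite number and $C$ any real number.
There is a cusp $z_0$ of multiplicity $p$ with a $\delta$-constant deformation whose nearby fibers have cusps $z_1,\dots,z_r$, have no other singular points except nodes, and satisfy
$$\sum_{i=1}^r\Mb(z_i)>\Mb(z_0)+C,\qquad\sum_{i=1}^rM(z_i)>M(z_0)+C.$$
Each of these cusps has one Puiseux pair. If $p\geqslant8$, one can take $r=1$.
\end{Thm}

The examples with one nearby cusp come from the following family.

\begin{Thm}\label{one}
Let $n,d\geqslant2$ be coprime integers, and let $P>d$ and $k\geqslant1$ be integers. Put
$$p=nP,\qquad q=d+n(d-1)k,\qquad m=n(dk+d+1).$$
If $\gcd(p,q)=1$, then the cusp $t\mapsto(t^p,t^q)$ has a $\delta$-constant deformation whose nearby fibers have one cusp, of type $(d,m)$, and otherwise only nodes.
\end{Thm}

A second family covers the multiplicities $4$ and $6$.

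\begin{Thm}\label{several}
Let $n\geqslant2$ and $k\geqslant1$ be integers with $nk$ even.
The cusp $t\mapsto(t^{2n},t^{nk+1})$ has a $\delta$-constant deformation whose nearby fibers have $n$ cusps, all of type $(2,2k+1)$, and otherwise only nodes.
\end{Thm}

Both families are obtained by rescaling polynomial curves $(x(t),y(t))$ of degrees $(p,q)$.
For fixed $x$, we create a deep cusp by imposing linear conditions on $y$.
Polynomials in $x$ satisfy these conditions trivially, and the term $\lfloor q/p\rfloor$ in~(\ref{Mformula}) discounts them.
We take $x$ invariant under the rotations of $t$ of order $n$, and we take $y$ in a nontrivial eigenspace.
This divides the numbers of unknowns and of conditions by about $n$.
But the eigenspace contains no nonzero polynomial in $x$, so nothing has to be discounted.

The use of cyclic symmetry to produce highly singular curves is classical; see for example~\cite{Hirano}.
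Lemma~\ref{pade} is a variant of the classical computation of the Pad\'e approximants of a binomial series, and the rescaling in Lemma~\ref{cone} is standard.

\section{Cusps on Polynomial Curves}

\subsection{Binomial series with prescribed gaps}

Write $[s^l]f$ for the coefficient of $s^l$ in a power series $f$.
Complex powers of a series with constant term $1$ are taken to have constant term $1$.

\begin{Lem}\label{pade}
Let $\alpha,\gamma$ be real numbers such that $A_l:=\alpha+\gamma l$ is not an integer for any $l\in\mathbb{Z}_{\geqslant0}$.
For a real polynomial $W$, put
$$\lambda_l(W)=[s^l]\,W(s)(1-s)^{-A_l}.$$
Let $L$ be a set of $j\geqslant1$ positive integers.
There is a unique polynomial $W$ of degree at most $j$ with $\lambda_0(W)=1$ and $\lambda_l(W)=0$ for all $l\in L$.
It has degree exactly $j$, and $\lambda_l(W)\neq0$ for every $l\in\mathbb{Z}_{\geqslant0}\setminus L$.
\end{Lem}

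\textbf{Proof.} For $0\leqslant i\leqslant j$, define
$$R_i(l)=\prod_{\nu=0}^{i-1}(l-\nu)\prod_{\nu=i+1}^{j}(A_l+l-\nu).$$
This is a polynomial in $l$ of degree at most $j$.
It vanishes at $l=0,\dots,i-1$, and $R_i(i)\neq0$ because $A_i$ is not an integer.
Hence $R_0,\dots,R_j$ form a basis of the polynomials of degree at most $j$.

For $l\geqslant i$, the binomial theorem gives
$$\lambda_l(s^i)=\frac{\Gamma(A_l+l-i)}{\Gamma(A_l)\,(l-i)!}=G_l\,R_i(l),\qquad\text{where } G_l=\frac{\Gamma(A_l+l-j)}{\Gamma(A_l)\,l!}.$$
The equality $\lambda_l(s^i)=G_lR_i(l)$ also holds for $0\leqslant l<i$, where both sides are zero.
Each $G_l$ is finite and nonzero, again because $A_l$ is not an integer.

So there is a linear automorphism $W\mapsto R_W$ of the polynomials of degree at most $j$ such that $\lambda_l(W)=G_lR_W(l)$ for all $l\geqslant0$.
The required conditions say that
$$R_W(l)=\frac1{G_0}\prod_{\nu\in L}\Big(1-\frac l\nu\Big).$$
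This proves existence and uniqueness, and shows that $\lambda_l(W)=0$ only for $l\in L$.

The same computation with $j-1$ in place of $j$ shows that a nonzero polynomial of degree at most $j-1$ is annihilated by at most $j-1$ of the functionals $\lambda_l$.
Thus $\deg W=j$.
\hfill$\Box$

\subsection{Curves with cyclic symmetry}

We write $X,Y$ for the standard coordinates on $\mathbb{C}^2$.
A holomorphic map $\phi$ from an open subset of $\mathbb{C}$ to $\mathbb{C}^2$ \emph{has type $(d,m)$ at $t_0$} if $d,m\geqslant2$ are coprime and there are local coordinates centered at $\phi(t_0)$ whose pullbacks vanish at $t_0$ to orders exactly $d$ and $m$.

\begin{Prop}\label{curveOne}
Let $n,d\geqslant2$ be coprime, $P>d$ and $k\geqslant1$.
There are real polynomials $x(t)$ and $y(t)$, of degrees $nP$ and $d+n(d-1)k$, such that $(x,y)$ has type $(d,\,n(dk+d+1))$ at $t=0$.
\end{Prop}

\textbf{Proof.} Put
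$$A_l=\frac{d+nl}{nd},\qquad L=\{l\in\mathbb{Z}\mid 0<l<dk,\ d\nmid l\},\qquad j=\#L=(d-1)k.$$
No $A_l$ is an integer, since $n\nmid d$.

We first find real polynomials $E$ and $W$, of degrees $P-d$ and $j$, with $E(0)=W(0)=1$, such that the numbers
$$b_l=[s^l]\,W(s)E(s)^{-A_l}$$
satisfy
\begin{equation}\label{gaps}
b_0=1,\qquad b_l=0\ \text{ for } l\in L,\qquad b_{dk+1}\neq0.
\end{equation}
If $P=d+1$, take $E=1-s$ and apply Lemma~\ref{pade}.
If $P>d+1$, take $E=1-s+\eta s^{P-d}$ with $\eta$ real.
The equalities in~(\ref{gaps}) form a square linear system for the $j+1$ coefficients of $W$, and its entries are polynomials in $\eta$.
By Lemma~\ref{pade}, at $\eta=0$ the system is nonsingular, and its solution has $\deg W=j$ and $b_{dk+1}\neq0$.
These properties persist for small $\eta\neq0$, and we fix such an $\eta$.

Now define
$$x(t)=t^{nd}E(t^n),\qquad y(t)=\int_0^tu^{d-1}W(u^n)\,du.$$
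Their degrees are $nP$ and $d+nj$, as required.
The function $\tau=tE(t^n)^{1/(nd)}$ is a local coordinate at $t=0$, and $x=\tau^{nd}$.
Expand $y=\sum_{N\geqslant1}c_N\tau^N$.
Residues do not depend on the coordinate, so
$$Nc_N=\operatorname{Res}_{0}\frac{dy}{\tau^{N}}=[t^{N-d}]\,W(t^n)E(t^n)^{-N/(nd)}.$$
The right-hand side equals $b_l$ if $N=d+nl$ with $l\geqslant0$, and is zero for all other $N$.

Since $\gcd(n,d)=1$, the exponent $d+nl$ is divisible by $d$ exactly when $l$ is.
Put $\rho=n(dk+1)$. By~(\ref{gaps}),
$$y=g(\tau^d)+c\,\tau^{d+\rho}+O(\tau^{d+\rho+1}),$$
where $c\neq0$ and $g$ is a polynomial with $g(0)=0$ and $g'(0)=1/d$.
Let $g^{-1}$ be the local inverse of $g$ at $0$.
Then $\xi=g^{-1}(Y)$ and $\theta=X-\xi^n$ are local coordinates at the origin of $\mathbb{C}^2$.
Along the curve,
$$\xi=\tau^d\big(1+dc\,\tau^\rho+O(\tau^{\rho+1})\big),\qquad \theta=-ndc\,\tau^{nd+\rho}+O(\tau^{nd+\rho+1}).$$
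So their orders are $d$ and $nd+\rho=n(dk+d+1)$.
The second is congruent to $n$ modulo $d$, so the two orders are coprime.
\hfill$\Box$

\begin{Ex}
Take $n=3$, $d=2$, $P=3$ and $k=1$. Then $W=1-\frac56s$.
After multiplying $y$ by $2$, we have $x=t^6-t^9$ and $y=t^2-\frac13t^5$. Direct expansion gives
$$x-y^3+\tfrac13x^2=-\tfrac{17}{27}t^{15}+\tfrac13t^{18}.$$
So the curve has type $(2,15)$ at $t=0$, in agreement with Proposition~\ref{curveOne}.
\end{Ex}

One can also place the cusps on a free orbit of the rotation group.

\begin{Prop}\label{curveSeveral}
Let $n\geqslant2$ and $k\geqslant1$.
There are real polynomials $x(t)$ and $y(t)$, of degrees $2n$ and $nk+1$, such that $(x,y)$ has type $(2,2k+1)$ at each $n$th root of unity, and these $n$ points have distinct images.
\end{Prop}

\textbf{Proof.} Apply Lemma~\ref{pade} with $A_l=-1/n$ and $L=\{1,3,\dots,2k-1\}$.
We obtain a polynomial $W$ of degree $k$ such that
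$$W(s)(1-s)^{1/n}=g(s^2)+cs^{2k+1}+O(s^{2k+2}),$$
where $c\neq0$ and $g$ is a polynomial with $g(0)=1$.
Put $x=(1-t^n)^2$ and $y=tW(1-t^n)$.

Near an $n$th root of unity $\zeta$, the function $s=1-t^n$ is a local coordinate and $t=\zeta(1-s)^{1/n}$.
The image of $\zeta$ is $(0,\zeta)$.
The local coordinates $X$ and $Y-\zeta g(X)$ at this point pull back to functions of orders $2$ and $2k+1$.
\hfill$\Box$

\emph{Remark.} For $n=3$, $d=2$ and $P=3$, Proposition~\ref{curveOne} gives a polynomial curve of degrees $(p,q)=(9,3k+2)$ with a branch of type $A_{2\kappa}$, where $\kappa=q+2$.
The largest possible $\kappa$ for given degrees governs the order of a weak focus of a Li\'enard system~\cite{CL,BZ}.
Counting parameters predicts $\kappa\leqslant p+q-\lfloor q/p\rfloor-4$, and our curves exceed this for all $k\geqslant12$.
We make no claim about the number of real limit cycles.

\section{A Family of Deformations Increasing the Codimension}

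\subsection{Review of $\delta$-constant deformations}

Let $\phi_\epsilon(t)$ be a $\mathbb{C}^2$-valued holomorphic function of $(t,\epsilon)$ near $(0,0)$, and suppose that $\phi_0$ parametrizes a cusp at the origin injectively.
Fix a small disk in the $t$-plane, and then a sufficiently small ball $B$ about the origin of $\mathbb{C}^2$.
The \emph{nearby fibers} are the intersections with $B$ of the images of this disk under $\phi_\epsilon$, for all sufficiently small $\epsilon\neq0$.
We use the following standard result, due to Teissier.

\begin{Fact}\label{delta}\emph{(See \cite[Section II.2]{GLS}.)}
These curves form a flat deformation of the cusp.
The sum of the $\delta$-invariants of the singular points of a nearby fiber equals the $\delta$-invariant of the cusp.
\end{Fact}

\subsection{From polynomial curves to deformations}

\begin{Lem}\label{cone}
Let $x(t)$ and $y(t)$ be polynomials of coprime degrees $p,q\geqslant2$.
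Suppose that $(x,y)$ has type $(d_i,m_i)$ at $t_i$ for $1\leqslant i\leqslant r$, and that the points $t_i$ have distinct images.
Then the cusp $t\mapsto(t^p,t^q)$ has a $\delta$-constant deformation whose nearby fibers have $r$ cusps, of types $(d_i,m_i)$, and otherwise only nodes.
\end{Lem}

\textbf{Proof.} We may assume that $x$ and $y$ are monic.
Choose an integer $N$ larger than all $d_i$ and $m_i$, and put $\omega_\epsilon(t)=\epsilon\prod_{i=1}^r(t-\epsilon t_i)^N$.
For polynomials $u,v$ of degree at most $3$, define
$$\phi_\epsilon(t)=\big(\epsilon^px(t/\epsilon)+\omega_\epsilon(t)u(t),\ \ \epsilon^qy(t/\epsilon)+\omega_\epsilon(t)v(t)\big).$$
This is a polynomial map in $(t,\epsilon)$, and $\phi_0(t)=(t^p,t^q)$.

Fix $\epsilon\neq0$.
For $u=v=0$, the map $\phi_\epsilon$ differs from $(x,y)$ by linear changes of coordinates in the source and target.
The terms involving $u$ and $v$ vanish to order at least $N$ at $\epsilon t_i$.
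So for all $u$ and $v$, the map $\phi_\epsilon$ has type $(d_i,m_i)$ at $\epsilon t_i$, and these $r$ points have distinct images.

It remains to exclude the following, where $t,t',t''$ are distinct points of $\mathbb{C}\setminus\{\epsilon t_1,\dots,\epsilon t_r\}$:

(i) $\phi_\epsilon'(t)=0$;

(ii) $\phi_\epsilon(t)=\phi_\epsilon(\epsilon t_i)$ for some $i$;

(iii) $\phi_\epsilon(t)=\phi_\epsilon(t')$, with $\phi_\epsilon'(t)$ and $\phi_\epsilon'(t')$ linearly dependent;

(iv) $\phi_\epsilon(t)=\phi_\epsilon(t')=\phi_\epsilon(t'')$.

At these points $\omega_\epsilon$ is nonzero.
By Hermite interpolation, the pair $(u,v)\in\mathbb{C}^8$ can prescribe the values and first derivatives of $\phi_\epsilon$ at two of them, or its values at three.
So for fixed points, conditions (i)--(iv) have codimensions $2,2,3,4$ in $\mathbb{C}^8$.
The points themselves depend on $1,1,2,3$ parameters respectively.

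Now let $\epsilon$ vary.
The triples $(\epsilon,u,v)\in\mathbb{C}^*\times\mathbb{C}^8$ for which one of (i)--(iv) occurs form a constructible set of dimension at most $8$.
This set lies in the zero set of a nonzero polynomial.
Choose $(u,v)$ so that this polynomial is not identically zero as a function of $\epsilon$.
Then none of (i)--(iv) occurs for small $\epsilon\neq0$.
The points $\epsilon t_i$ and their images tend to the origin, so all $r$ cusps lie on the nearby fibers.
\hfill$\Box$

\textbf{Proof of Theorem~\ref{one}.} Apply Lemma~\ref{cone} to the curve of Proposition~\ref{curveOne}, with $r=1$ and $t_1=0$.
\hfill$\Box$

\textbf{Proof of Theorem~\ref{several}.} Since $nk$ is even, the degrees $2n$ and $nk+1$ are coprime.
Apply Lemma~\ref{cone} to the curve of Proposition~\ref{curveSeveral}.
\hfill$\Box$

\subsection{The change in codimension}

In Theorem~\ref{one} we have $\lfloor m/d\rfloor=nk+n+\lfloor n/d\rfloor$, and hence $\Mb(d,m)=q+nd-\lfloor n/d\rfloor-3$.
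So for $q>p$,
\begin{equation}\label{gainOne}
\Mb(d,m)-\Mb(p,q)=\Big\lfloor\frac qp\Big\rfloor-n(P-d)-\Big\lfloor\frac nd\Big\rfloor.
\end{equation}
In Theorem~\ref{several}, put $p=2n$ and $q=nk+1$.
The nearby cusps have total $\Mb$-number $nk=q-1$.
So for $q>p$,
\begin{equation}\label{gainSeveral}
n\,\Mb(2,2k+1)-\Mb(p,q)=\Big\lfloor\frac qp\Big\rfloor-p+2.
\end{equation}

\textbf{Proof of Theorem~\ref{main}.}
If $p\geqslant8$ is even, take $(n,d,P)=(2,3,p/2)$.
If $p$ is odd, write $p=nP$ with $n,P\geqslant3$ and take $d=2$.
In both cases $\gcd(n,d)=1$ and $P>d$.
Since $d$ is coprime to $n(d-1)$, the progression $q=d+n(d-1)k$ contains infinitely many terms coprime to $p$.
Theorem~\ref{one} applies to them, and the difference~(\ref{gainOne}) tends to infinity.

If $p=4$ or $p=6$, apply Theorem~\ref{several} with $n=p/2$ and $k$ even.
The difference~(\ref{gainSeveral}) tends to infinity with $k$.

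Finally, (\ref{Mformula}) shows that $0<M-\Mb<2$ for every cusp with one Puiseux pair.
Hence $\sum M(z_i)-M(z_0)$ also tends to infinity in each case.
\hfill$\Box$

\begin{Ex}
The first two rows below come from Theorem~\ref{one}, with $(n,d,P,k)=(2,3,4,6)$ and $(3,2,3,15)$.
The last comes from Theorem~\ref{several}, with $(n,k)=(2,6)$.
The numbers of nodes follow from Fact~\ref{delta}.
$$\begin{array}{c|c|c|c|c}
\text{central cusp}&\Mb&\text{nearby cusps}&\text{total }\Mb&\text{nodes}\\\hline
(8,27)&29&(3,44)&30&48\\
(9,47)&48&(2,99)&49&135\\
(4,13)&11&(2,13),\ (2,13)&12&6
\end{array}$$
\end{Ex}

\emph{Remark.} The first row belongs to the family in which $(8,4k+3)$ deforms to $(3,6k+8)$ together with $8k$ nodes.
For $k\geqslant2$ the $\Mb$-number changes by $\lfloor k/2\rfloor-2$, and the ratio of the two $\Mb$-numbers tends to $8/7$.
So a bound of the kind proved in~\cite{Borodzik} must grow linearly with the number of nodes, even for a single nearby cusp.

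In summary, semicontinuity fails by an unbounded amount in every composite multiplicity, and it does so with one nearby cusp in every composite multiplicity from $8$ on.
The construction needs $x(t)$ to be a composite of two polynomials of degree greater than one, so it leaves the following open.

\begin{Q}
Does Question~\ref{semicontinuity} have a positive answer when the multiplicity of $z_0$ is prime?
\end{Q}

\begin{thebibliography}{9}

\bibitem{Borodzik} M. Borodzik, \emph{Deformations of singularities of plane curves: topological approach}, Osaka J. Math. 51 (2014).

\bibitem{BL} M. Borodzik and C. Livingston, \emph{Semigroups, $d$-invariants and deformations of cuspidal singular points of plane curves}, J. London Math. Soc. (2) 93 (2016).

\bibitem{BZ} M. Borodzik and H. \.Zo\l\c{a}dek, \emph{Small amplitude limit cycles for the polynomial Li\'enard system}, J. Differential Equations 245 (2008).

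\bibitem{CL} C. Christopher and S. Lynch, \emph{Small-amplitude limit cycle bifurcations for Li\'enard systems with quadratic or cubic damping or restoring forces}, Nonlinearity 12 (1999).

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to Singularities and Deformations}, Springer, Berlin, 2007.

\bibitem{Hirano} A. Hirano, \emph{Construction of plane curves with cusps}, Saitama Math. J. 10 (1992).

\bibitem{Orevkov} S. Yu. Orevkov, \emph{On rational cuspidal curves. I. Sharp estimate for degree via multiplicities}, Math. Ann. 324 (2002).

\end{thebibliography}

\end{document}
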